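\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cantor}{2^{\mathbb{N}}}
\newcommand{\baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\finN}{[\mathbb{N}]^{<\omega}}
\newcommand{\infiN}{[\mathbb{N}]^{\omega}}

\title{Pointwise limits and selectors for tall families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short diagonal proof of the theorem of Greb\'ik and Uzc\'ategui that some tall $F_\sigma$ ideal has no Borel selector, and that Galvin's theorem has no uniform version. The ideal is explicit. The only descriptive set theory used is that Borel sets arise from clopen sets by iterating pointwise limits.
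\end{abstract}

\maketitle

\section{Introduction}

A collection $\C\subseteq\cantor$ is called tall when each infinite set of natural numbers has an infinite subset in $\C$. Ramsey's theorem, for instance, says that the homogeneous sets of a $2$-coloring of pairs form a tall family. In that case the subset can be chosen as a Borel function of the given set, and such a function is called a Borel selector. Greb\'ik and Uzc\'ategui \cite{GU} discovered that a tall $F_\sigma$ ideal need not have a Borel selector, and deduced that Galvin's theorem does not hold uniformly. Our purpose is to give an elementary proof of this result. (The uniform Nash-Williams theorem and the $\mathbf\Pi^1_2$ ideal of \cite{GU} are separate results, which we neither use nor reprove.)

The proof in \cite{GU} compares complexities and yields no example. The codes of tall $F_\sigma$ ideals form a $\mathbf\Pi^1_2$-complete set by a theorem of Greb\'ik and Hru\v s\'ak \cite{GH}, while a coding of Borel functions shows that having a Borel selector is a $\mathbf\Sigma^1_2$ property. The closest earlier work is that of Greb\'ik and Vidny\'anszky \cite{GV}, who found two examples. The first relies on effective descriptive set theory. The second \cite[Proposition 0.2]{GV} gives the simplest previous proof known to us, and it rests on two classical theorems. The ideal is built from a closed subset of $\cantor\times\baire$ with full projection and no Borel uniformization, and a selector is ruled out by the Arsenin--Kunugui uniformization theorem \cite[Theorem 18.18]{Kechris}.

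Our proof needs neither theorem, and it does not involve analytic sets or a space of codes. We consider a generic automaton which reads finite subsets of $\N$ and has two terminal states, $0$ and $1$. The ideal is generated by the sets whose finite subsets do not lead to both terminal states. The main point is that for every Borel function $f:\cantor\to 2$ there is an infinite set $x$ such that the state $f(x)$ can be reached inside every infinite subset of $x$. A selector is then refuted by a diagonal argument. The existence of a closed set without a Borel uniformization, which is the starting point in \cite{GV}, becomes a corollary.

Several of the ideas are borrowed. Defining an ideal from a generic object imitates the random graph ideal (see \cite{HMTU}). Our proof of tallness adapts the well known ultrafilter proof that open sets are Ramsey (see \cite{Avigad}), using the Knaster--Tarski fixed point argument \cite{Tarski}. The link between iterated limits and homogeneous sets comes from computability theory, see Clote \cite{Clote84,Clote86} and the related work of Solovay \cite{Solovay}. Playing two families against each other is modeled on the classical derivation of non-uniformization from a pair of Borel inseparable co-analytic sets.

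\section{Preliminaries}

We identify subsets of $\N$ with points of $\cantor$. The finite and the infinite subsets of $x$ form the families $[x]^{<\omega}$ and $[x]^\omega$. A family is \emph{hereditary} if it is closed under subsets, and an \emph{ideal} is a hereditary family which is closed under finite unions and contains all finite sets.

\begin{definition}
A Borel selector for a tall family $\C$ is a Borel function $S:\cantor\to\cantor$ such that $S(x)\in\C\cap[x]^\omega$ for all infinite $x$.
\end{definition}

We need two standard facts, whose proofs we recall. First, \emph{the ideal generated by a nonempty closed hereditary family $K$ is $F_\sigma$}. Indeed, it is the union over $m\in\N$ of the sets
\[
\{s\cup y_1\cup\dots\cup y_m:\ s\subseteq\{0,\dots,m\},\ y_1,\dots,y_m\in K\},
\]
and each of these is a continuous image of a compact set.

Second, \emph{the Borel functions $\cantor\to 2$ can be given ordinal ranks so that each discontinuous one is the pointwise limit of a sequence of Borel functions of smaller rank}. Let $\B_0$ consist of the continuous functions $\cantor\to2$, and for $0<\alpha<\omega_1$ let $\B_\alpha$ consist of the pointwise limits of sequences from $\bigcup_{\beta<\alpha}\B_\beta$. These classes increase, and by induction each consists of Borel functions and is closed under $f\mapsto 1-f$ and finite maxima. Their union is also closed under limits of sequences, so the corresponding sets form a $\sigma$-algebra containing the clopen sets. Hence every Borel $f:\cantor\to2$ lies in some $\B_\alpha$, and its rank is the least such $\alpha$.

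\section{A positive result}

In this section we define the generators of the ideal and check that they form a tall family.

Let $(g_n)_{n\in\N}$ list all functions $\N\to\N$ which fix $0$ and $1$ and move only finitely many points. Note that any prescription of values at $2,\dots,k$ is met by $g_n$ for infinitely many $n$. Define $q:\finN\to\N$ by
\[
q(\emptyset)=2,\qquad q(s\cup\{n\})=g_n(q(s))\quad\text{when $n$ is above all elements of $s$.}
\]
One may think of an automaton which starts in state $2$, reads $s$ in increasing order, and passes from state $j$ to state $g_n(j)$ on reading $n$.

\begin{definition}
A set $x\subseteq\N$ \emph{reaches} $i$ if $q(s)=i$ for some finite $s\subseteq x$. For $i\in\{0,1\}$ let
\[
K_i=\{x\subseteq\N:\ x\text{ does not reach }i\}.
\]
\end{definition}

Both families are closed and hereditary, since they are defined by forbidding certain finite subsets, and both contain $\emptyset$.

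\begin{lemma}\label{tall}
The family $K_0\cup K_1$ is tall.
\end{lemma}

\begin{proof}
Let $x$ be infinite and let $\U$ be a nonprincipal ultrafilter containing $x$. For $E\subseteq\N$ put
\[
\Phi(E)=\{j:\ \{n: g_n(j)\in E\}\in\U\}.
\]
The map $\Phi$ is monotone, and $\Phi(E)\cap\{0,1\}=E\cap\{0,1\}$. Let $A$ be the union of all $E$ such that $0\notin E$ and $E\subseteq\Phi(E)$. Then $0\notin A$, and $E=\{1\}$ shows that $1\in A$. By monotonicity $A\subseteq\Phi(A)$, so $\Phi(A)$ is itself one of the sets $E$. Thus $\Phi(A)=A$. As $\U$ is an ultrafilter, it follows that
\[
u_j=\{n\in x:\ g_n(j)\in A\Leftrightarrow j\in A\}\in\U\qquad\text{for every }j.
\]
Choose $n_0<n_1<\cdots$ so that $n_k\in u_{q(s)}$ for each of the finitely many $s\subseteq\{n_l:l<k\}$, and let $y=\{n_k:k\in\N\}\subseteq x$. By induction on $|s|$, every finite $s\subseteq y$ satisfies $q(s)\in A\Leftrightarrow 2\in A$. Hence $y$ cannot reach both $0$ and $1$.
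\end{proof}

\section{Negative results}

We now show that the subset given by Lemma \ref{tall} cannot be chosen in a Borel way, even if it is only required to lie in the ideal generated by $K_0\cup K_1$.

\subsection{An $F_\sigma$ ideal without a selector}

\begin{lemma}\label{diagonal}
For every Borel function $f:\cantor\to2$ there is an infinite set $x$ such that every infinite $y\subseteq x$ reaches $f(x)$.
\end{lemma}

\begin{proof}
Take a list $(f_j)_{j\in\N}$ of Borel functions $\cantor\to2$, repetitions allowed, such that $f_0\equiv0$, $f_1\equiv1$, $f_2=f$, and each discontinuous $f_j$ is a pointwise limit
\[
f_j=\lim_{k\to\infty} f_{p(j,k)}
\]
of members of the list of smaller rank. To get one, start with $0,1,f$, add an approximating sequence for each discontinuous function present, and repeat $\omega$ times.

We choose $n_0<n_1<\cdots$ recursively. Given $x_k=\{n_l:l<k\}$, pick $n_k$ above all elements of $x_k$ so that, for $2\le j\le k$,
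\[
g_{n_k}(j)=
\begin{cases}
f_j(x_k)&\text{if $f_j$ is continuous,}\\
p(j,k)&\text{otherwise.}
\end{cases}
\]
Let $x=\{n_k:k\in\N\}$. For each $j\ge2$ and all sufficiently large $k$, the number $j'=g_{n_k}(j)$ satisfies
\begin{itemize}
\item[(i)] $f_{j'}(x)=f_j(x)$,
\item[(ii)] either $j'\in\{0,1\}$, or $f_{j'}$ has smaller rank than $f_j$.
\end{itemize}
If $f_j$ is discontinuous, this holds by the choice of $p$. If $f_j$ is continuous, then $j'\in\{0,1\}$ and $f_{j'}(x)=j'=f_j(x_k)$, which equals $f_j(x)$ for large $k$ because $x_k\to x$.

Now let $y\subseteq x$ be infinite. Start with $s=\emptyset$. As long as $j=q(s)\ge2$, add to $s$ an element $n_k\in y$ which is above all elements of $s$ and so large that (i) and (ii) hold. By (ii) the process stops after finitely many steps, with $q(s)\in\{0,1\}$. By (i) the value $f_{q(s)}(x)$ never changes. So the final $s$ satisfies $q(s)=f_{q(s)}(x)=f_2(x)=f(x)$.
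\end{proof}

\begin{theorem}\label{main}
The ideal $\I$ generated by $K_0\cup K_1$ is a tall $F_\sigma$ ideal which has no Borel selector.
\end{theorem}

\begin{proof}
The ideal $\I$ is tall by Lemma \ref{tall}. Both $\I$ and the ideal $\I_1$ generated by $K_1$ are $F_\sigma$. Suppose that $S$ is a Borel selector for $\I$, and define a Borel function $f:\cantor\to2$ by
\[
f(x)=1\ \Longleftrightarrow\ S(x)\in\I_1.
\]
Let $x$ be given by Lemma \ref{diagonal}. No infinite subset of $x$ lies in the hereditary family $K_{f(x)}$, so every member of $K_{f(x)}$ has finite intersection with $S(x)\subseteq x$.

If $f(x)=1$, then $S(x)$ is covered by a finite set and finitely many members of $K_1$. Hence $S(x)$ is finite, a contradiction.

If $f(x)=0$, cover $S(x)\in\I$ by a finite set and finitely many members of $K_0\cup K_1$. The members of $K_0$ cover only finitely many points of $S(x)$. Hence $S(x)\in\I_1$ and $f(x)=1$, again a contradiction.
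\end{proof}

In particular $\N\notin\I$, since otherwise the identity would be a selector. As in \cite{GU}, we recover a classical fact.

\begin{corollary}
Some closed subset of $\baire\times\baire$ has all vertical sections nonempty and admits no Borel uniformization.
\end{corollary}

\begin{proof}
Identify $\baire$ with the homeomorphic space $\infiN$, and take the closed set of pairs $(x,y)$ with $y\subseteq x$ and $y\in K_0\cup K_1$. Its sections are nonempty by Lemma \ref{tall}. A Borel uniformizing function, extended by $\emptyset$ on finite sets, would be a Borel selector for $\I$.
\end{proof}

\subsection{The theorems of Galvin and Nash-Williams}

For $\F\subseteq\finN$, let $hom(\F)$ consist of the infinite sets $y$ such that either $[y]^{<\omega}\cap\F=\emptyset$, or every infinite subset of $y$ has an initial segment in $\F$. Galvin's theorem (see \cite{GP}) states that $hom(\F)$ is always tall. Its failure to hold uniformly \cite{GU} is witnessed by the same construction. Since every $g_n$ fixes $0$ and $1$, we have
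\begin{equation}\label{absorb}
q(t)=q(s)\quad\text{whenever $q(s)\in\{0,1\}$ and $s$ is an initial segment of $t\in\finN$.}
\end{equation}

\begin{theorem}
For $\F=\{s\in\finN: q(s)=1\}$, the family $hom(\F)$ has no Borel selector.
\end{theorem}

\begin{proof}
By Theorem \ref{main} it suffices to show that $hom(\F)\subseteq K_0\cup K_1$. Suppose that an infinite set $y$ reaches both $0$ and $1$. Then $[y]^{<\omega}\cap\F\ne\emptyset$. Moreover, if $s\subseteq y$ and $q(s)=0$, then by \eqref{absorb} the set $s\cup\{n\in y:n>\max s\}$ has no initial segment in $\F$. Thus $y\notin hom(\F)$.
\end{proof}

This inclusion also shows that Lemma \ref{tall} is an instance of Galvin's theorem, so a reader willing to quote that theorem can skip the ultrafilter argument.

A family $\T\subseteq\finN$ is \emph{thin} if no member is a proper initial segment of another. It is a \emph{front} if, in addition, every infinite set has an initial segment in $\T$. A set $y$ is \emph{homogeneous} for $c:\T\to2$ if $c$ is constant on $\T\cap[y]^{<\omega}$. The uniform Nash-Williams theorem of \cite{GU} provides a Borel selector for the homogeneous sets when $\T$ is a front. Our example shows that this does not extend to thin families.

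\begin{corollary}
There is a $2$-coloring of a thin family whose homogeneous sets form a tall family with no Borel selector.
\end{corollary}

\begin{proof}
Let $\T$ consist of those $s$ with $q(s)\in\{0,1\}$ which have no proper initial segment with this property. Then $\T$ is thin, and we color it by $q$. By \eqref{absorb}, a set reaches $i\in\{0,1\}$ exactly when it includes a member of $\T$ of color $i$. So the family of homogeneous sets is $K_0\cup K_1$, and Lemma \ref{tall} and Theorem \ref{main} apply.
\end{proof}

\end{document}
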